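\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{REMARKS}

\newenvironment{knownresult}[1][THEOREM]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1.}] \itshape}{\end{trivlist}}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\und}{\quad\mbox{ and }\quad}
\DeclareMathOperator{\dist}{dist}
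\DeclareMathOperator{\kap}{cap}

\title{Unavoidable bubbles at minimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of disjoint closed balls in a domain $U\subset\real^d$, $d\ge2$, is unavoidable if Brownian motion almost surely hits one of the balls before it leaves $U$. Hansen and Netuka determined the functions of the radius which can have a finite sum over such a family.

We solve this problem for an arbitrary cost, which may depend on both centre and radius, and for balls taken from a prescribed family. In every Greenian domain, an unavoidable family of finite cost exists if and only if the balls which are cheap in comparison with their hitting probability are unavoidable. For small bubbles we also find the optimal balance between cost and probability of escape, with the exact constant. For capacities weighted by a function of the distance to the boundary, and under a capacity density condition, the criterion says that harmonic measure is singular with respect to a corresponding Hausdorff measure.
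\end{abstract}

\section{Introduction and main results}

We fix a non-empty connected open set $U$ in $\real^d$, $d\ge 2$. If $d=2$, we assume that its complement is non-polar, since otherwise Brownian motion in $U$ hits every ball. Let $\delta(x):=\dist(x,U^c)\in(0,\infty]$. Let $(X_t)_{0\le t<\zeta}$ be Brownian motion killed on leaving $U$, with law $\PP^y$ when started at $y$. For a Borel set $E\subset U$, let $\Omega_E$ be the event that the path meets $E$. The set $E$ is \emph{unavoidable} if $\PP^y(\Omega_E)=1$ for all $y\in U$. We fix $x_0\in U$, denote the Green function of $U$ by $G$, and put
$$
 \PP:=\PP^{x_0},\qquad p(E):=\PP(\Omega_E),\qquad g:=G(x_0,\cdot).
$$

Open balls are written $B(x,r)$, whereas the letter $B$ alone stands for a closed ball $\ov B(x_B,r_B)$ in $U$. A family $\B$ of such balls is \emph{admissible} if
$$
 \sup\nolimits_{B\in\B}\, r_B/\delta(x_B)<1 .
$$
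It may be uncountable, and its members may overlap. A \emph{champagne family} is a countably infinite admissible family of pairwise disjoint balls, the \emph{bubbles}, such that the centres do not accumulate in $U$ and $r_B\to0$ as $x_B\to\infty$. Removing the bubbles from $U$ gives a champagne subdomain in the sense of \cite{HN1}. We call the family unavoidable if its union is.

Akeroyd \cite{akeroyd} constructed unavoidable champagne families in the unit disc with $\sum r_B$ arbitrarily small; see also Ortega-Cerd\`a and Seip \cite{OS}. Let
$$
 \vp(r):=r^{d-2}\quad\mbox{if }d\ge3,\qquad \vp(r):=1/\log(1/r)\quad\mbox{if }d=2\qquad(0<r<1).
$$
The next result is due to Gardiner and Ghergu \cite{GG} for $d\ge3$ and to Pres \cite{pres} for $d=2$.

\begin{knownresult}[THEOREM A]
For all $\alpha>1$ and $\ve>0$, the unit ball contains an unavoidable champagne family with $\sum\vp(r_B)^\alpha<\ve$.
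\end{knownresult}

Hansen and Netuka \cite{HN1} sharpened this and extended it to all domains. We quote their theorem in the form given in \cite[Theorem 1.1]{HN2}. The latter paper also contains versions for balayage spaces.

\begin{knownresult}[THEOREM B]
Let $h\colon(0,1)\to(0,\infty)$ satisfy $\liminf_{r\to0}h(r)=0$, and let $\ve>0$. Then $U$ contains an unavoidable champagne family with $\sum\vp(r_B)h(r_B)<\ve$.
\end{knownresult}

Theorem B is optimal as long as every ball is available and is charged according to its radius alone. It does not tell what happens if the charge depends on the position, or if the bubbles have to be picked from a given supply. For the unit ball, series involving the positions occur in the criteria of \cite{GG,pres}, which are sufficient under separation conditions and rely on a Wiener test at the boundary.

Our first result answers the general question in every domain. A \emph{cost} on $\B$ is any function $F\colon\B\to[0,\infty)$; not even measurability is required. For countable $\A\subset\B$ we write $F(\A):=\sum_{B\in\A}F(B)$.

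\begin{theorem}\label{main}
Let $F$ be a cost on an admissible family $\B$. Then the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] For every $\ve>0$, there is an unavoidable champagne family $\A\subset\B$ with $F(\A)<\ve$.
\item[\rm(b)] There is an unavoidable champagne family $\A\subset\B$ with $F(\A)<\infty$.
\item[\rm(c)] For every $c>0$, the union $W_c$ of the interiors of all $B\in\B$ satisfying
$$
 F(B)<c\,p(B)\und r_B<c
$$
is unavoidable.
\end{itemize}
\end{theorem}

In (c) each ball is tested on its own, and neither disjointness nor summability is involved. In the situation of Theorem B we simply have $W_c=U$. To state further consequences, let
$$
 \kap B:=r_B^{d-2}\quad\mbox{if }d\ge3,\qquad \kap B:=1/\log(\delta(x_B)/r_B)\quad\mbox{if }d=2 .
$$

\begin{corollary}\label{cor}
Let $\ve>0$.
\begin{itemize}
\item[\rm(1)] Let $h,\chi\colon U\to(0,\infty)$, where the sets $\{h\ge c\}$, $c>0$, are relatively compact in $U$. Then there is an unavoidable champagne family with $r_B<\chi(x_B)$ and
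$$
 \sum g(x_B)\,h(x_B)\kap B<\ve .
$$
Without the factor $h(x_B)$, the series diverges for every unavoidable champagne family.
\item[\rm(2)] If $\{B_1,B_2,\dots\}$ is any unavoidable champagne family and $0<h_k\to0$, then some subfamily $\{B_k\colon k\in K\}$ is unavoidable and satisfies $\sum_{k\in K}h_k\,p(B_k)<\ve$.
\item[\rm(3)] In Theorem B the centres may be taken from any given set $Y\subset U$ whose closure in $U$ is unavoidable.
\end{itemize}
\end{corollary}

So the Green function is the critical weight in every domain. For the unit ball, the existence statement in (1) can also be extracted from the construction in \cite{HN1}.

Theorem \ref{main} is the case of value zero in an extremal problem. Let $V_n$, $n\in\nat$, be bounded open sets with $x_0\in V_1$, $\ov V_n\subset V_{n+1}$, and $V_n\uparrow U$. For any family $\B$ of balls, let
$$
 \B_n:=\{B\in\B\colon B\cap\ov V_n=\emptyset,\ r_B<1/n\}.
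$$
We call $F(B)/p(B)$ the \emph{price} of $B$. The \emph{limiting price} along a path is the increasing limit $L:=\lim_nL_n\in[0,\infty]$, where
$$
 L_n:=\inf\{F(B)/p(B)\colon B\in\B_n,\ \mbox{the path meets the interior of }B\}.
$$
We shall see that (a), (b), (c) hold if and only if $L=0$ almost surely. In general, we want to minimize the probability of escape plus the cost, using bubbles near the boundary:
$$
 M:=\lim_{n\to\infty}\ \inf\Bigl\{1-p\bigl({\textstyle\bigcup}\A\bigr)+F(\A)\colon \A\subset\B_n\mbox{ finite and disjoint}\Bigr\}.
$$
The answer involves the function $\Psi(t):=\inf_{s\ge0}(e^{-s}+ts)$, that is,
$$
 \Psi(0)=0,\qquad \Psi(t)=t\Bigl(1+\log\frac1t\Bigr)\ \ (0<t<1),\qquad \Psi(t)=1\ \ (1\le t\le\infty).
$$
Let $\rho(x):=\min\{\delta(x),|x-x_0|\}$ and
$$
 \gamma(B):=\sup\{\PP^y(\Omega_B)\colon |y-x_B|=\rho(x_B)/2\}.
$$
We say that $\B$ is \emph{microscopic} if $\sup_{B\in\B_n}\gamma(B)\to0$. For $d\ge3$ this holds if $\sup_{B\in\B_n}r_B/\delta(x_B)\to0$. For a bounded planar domain it holds if $\inf_{B\in\B_n}\log r_B/\log\delta(x_B)\to\infty$.

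\begin{theorem}\label{exact}
For every cost on an admissible family $\B$,
$$
 \EE\min\{1,L\}\le M\le\EE\,\Psi(L).
$$
If $\B$ is microscopic, then $M=\EE\,\Psi(L)$.
\end{theorem}

The equality may fail for families which are not microscopic, even in the unit disc (Remarks \ref{rem}).

For weights depending on the distance to the boundary, our criterion has a geometric meaning. Let $U$ be bounded, and let $\omega$ be its harmonic measure at $x_0$. We shall consider the following form of the capacity density condition:
\begin{equation}\label{cdc}
 \inf\nolimits_{y\in U}\PP^y\bigl(\mbox{the path leaves $U$ before it leaves }B(y,2\delta(y))\bigr)>0 .
\end{equation}
It holds, for example, for Lipschitz domains and for simply connected planar domains.

\begin{theorem}\label{hausdorff}
Let $U$ be bounded, let $w\colon(0,\infty)\to(0,\infty)$ be continuous and increasing with $w(0+)=0$, and let $\HH^\psi$ be the Hausdorff measure for $\psi(t):=t^{d-2}w(t)$.
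\begin{itemize}
\item[\rm(1)] If $\omega$ is carried by an $\HH^\psi$-null set, then, for all $\ve>0$ and $\chi\colon U\to(0,\infty)$, there is an unavoidable champagne family with $r_B<\chi(x_B)$ and
\begin{equation}\label{wsum}
 \sum w(\delta(x_B))\kap B<\ve .
\end{equation}
\item[\rm(2)] Conversely, if \eqref{cdc} holds and the series in \eqref{wsum} converges for some unavoidable champagne family, then $\omega$ is carried by an $\HH^\psi$-null set.
\end{itemize}
\end{theorem}

By a theorem of Wolff \cite[Theorem 1 and Remark (1)]{wolff}, harmonic measure for any planar domain with non-polar complement is carried by a set of $\sigma$-finite length. Such a set is $\HH^w$-null if $w(t)/t\to0$. This gives the following sharp result for the plane.

\begin{corollary}
Let $U\subset\real^2$ be bounded, and let $w$ be as above with $w(t)/t\to0$ as $t\to0$. Then, for every $\ve>0$, there is an unavoidable champagne family with
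$$
 \sum\frac{w(\delta(x_B))}{\log(\delta(x_B)/r_B)}<\ve .
$$
If $U$ is simply connected, the same holds for $w(t)=t$ if and only if $\omega$ is carried by a set of length zero. In particular, it fails for the disc.
\end{corollary}

Here is how the proofs proceed. After preliminaries in Section \ref{prelim}, we select from any finite family of balls a disjoint subfamily on which $p$ is almost additive and which keeps a fixed fraction of the hitting probability (Sections \ref{selection} and \ref{proof-key}). The rule combines Vitali's with that of C\'ordoba and Fefferman \cite{CF}. A related extraction theorem, for the capacity of equal balls in $\mathbb Z^d$, was proved by Asselah and Schapira \cite{AS} with a random choice. Our estimate uses only the interior Harnack inequality and the symmetry of $G$, and so it holds in every domain.

In Section \ref{criterion} we arrange such subfamilies in successive layers, as is done with the explicit configurations of \cite{HN1}. Each new layer is directed at those paths which are likely to have survived the earlier ones. In this way the probability of escape drops to $e^{-t}$ while $\sum p(B)$ barely exceeds $t$, and Theorem \ref{main} follows.

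In Section \ref{minimal} we show that microscopic bubbles cannot do better. The guiding idea, familiar from homogenization \cite{CM}, is that many small obstacles act like a killing potential. The minimization defining $\Psi$ is the one in Koopman's theory of optimal search \cite{koopman}. Theorem \ref{hausdorff} is proved in Section \ref{weights}.

\section{Tail events and single bubbles}\label{prelim}

We use standard facts on potentials and Brownian motion, for which we refer to \cite{AG,doob}. The Green function is normalized so that $-\Delta G\nu=\nu$, where $G\nu:=\int G(\cdot,z)\,d\nu(z)$. Let $N(|\cdot|)$ be the corresponding fundamental solution, so that $N=a_d/\vp$ on $(0,1)$ with a constant $a_d>0$. If $v$ is subharmonic near $\ov B(x,t)$ and $m(\tau)$ is its mean over $\partial B(x,\tau)$, then
\begin{equation}\label{means}
 m(t)-m(s)=\int_s^t\Delta v(\ov B(x,\tau))\,|N'(\tau)|\,d\tau,\qquad 0<s<t .
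\end{equation}

Let $A$ be a finite union of closed balls in $U$, and let $u\ge0$ be superharmonic on~$U$. The reduced function $R_u^A(y)$ is the integral of $u$ with respect to the hitting distribution of $A$ under $\PP^y$. It equals $u$ on $A$ and is the potential of a measure on $A$. We write $R_1^A=G\mu_A$, so that $p(A)=\int g\,d\mu_A$. The total mass of a measure $\nu$ is denoted by $\|\nu\|$. A path which meets a given closed ball almost surely meets its interior.

Almost every path eventually leaves each compact subset of $U$, and we discard the other paths. The exit times $T_n$ from $V_n$ then satisfy $T_n<\zeta$ and $T_n\uparrow\zeta$. Let $\T_n$ be the $\sigma$-algebra generated by the path shifted by $T_n$. These $\sigma$-algebras decrease to the \emph{tail} $\sigma$-algebra $\T$. If $E\cap\ov V_n=\emptyset$, then $\Omega_E\in\T_n$. Since $\{L_n<c\}$ is the event of meeting an open set of this kind, $L$ is $\T$-measurable.

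Every $Z\in\T$ is invariant under shifts by times less than $\zeta$. By the strong Markov property and martingale convergence, $h_Z(y):=\PP^y(Z)$ is therefore harmonic on $U$,
\begin{equation}\label{tail}
 \lim\nolimits_{t\uparrow\zeta}h_Z(X_t)=1_Z\ \mbox{ a.s.},\und \PP(Z\cap\Omega_A)=R_{h_Z}^A(x_0).
\end{equation}
In particular, $\PP(Z)=1$ implies that $\PP^y(Z)=1$ for all $y\in U$.

Let $B=\ov B(x,r)$ and $x_0\notin B$. Since $R^B_{G(\cdot,x)}=G(\cdot,x)$, we have
\begin{equation}\label{twosided}
 \frac{g(x)}{\max_{\partial B}G(\cdot,x)}\le p(B)\le\frac{g(x)}{\min_{\partial B}G(\cdot,x)}\le\frac{g(x)}{N(r)-N(\delta(x))}\,.
\end{equation}
Hence, for fixed $x\ne x_0$,
\begin{equation}\label{small}
 \lim_{r\to0}\frac{p(B)}{\vp(r)}=\lim_{r\to0}\frac{p(B)}{\kap B}=\frac{g(x)}{a_d}\,,
\end{equation}
and, if $r\le\theta\delta(x)$ with $\theta<1$,
\begin{equation}\label{upper}
 p(B)\le C(d,\theta)\,g(x)\kap B .
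\end{equation}

For $0<\theta<1$, we call $B$ a \emph{$\theta$-ball} if $r_B\le\theta\rho(x_B)$.

\begin{lemma}\label{basic}
Let $\B$ be admissible.
\begin{itemize}
\item[\rm(1)] An infinite disjoint family $\A\subset\B$ is a champagne family if and only if $\A\setminus\B_n$ is finite for every $n$.
\item[\rm(2)] If $E$ is unavoidable and $K\subset U$ is compact, then $E\setminus K$ is unavoidable.
\item[\rm(3)] There is $\theta<1$ such that $\B_n$ consists of $\theta$-balls for all large $n$. Moreover, $\sup_{B\in\B_n}p(B)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every sequence of distinct bubbles of a champagne family has a subsequence whose centres tend to a point of $\partial U$ or to infinity. In both cases the radii tend to $0$ and the balls eventually miss $\ov V_n$. The converse is clear.

(2) (Cf.\ \cite[Lemma 2.2]{HN2}.) By the strong Markov property, the path almost surely meets $E$ after each $T_n$, and it eventually leaves $K$.

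(3) For $B\in\B_n$ we have $r_B<1/n$ and $|x_B-x_0|\ge\dist(x_0,V_1^c)$. This gives the first statement and, for $d\ge3$, the second, since $p(B)\le(r_B/|x_B-x_0|)^{d-2}$. Let $d=2$ and $B_k\in\B_k$. Passing to a subsequence, we may assume that the centres tend to infinity or to a point $\xi\ne x_0$. Almost surely the closure of the path is compact and does not contain $\xi$. So the path meets only finitely many $B_k$, and $p(B_k)\to0$.
\end{proof}

\section{Selection of bubbles and key estimate}\label{selection}

Let $\F$ be a finite family of $\theta$-balls and $0<\eta<1$. We inspect its members one at a time, in order of non-increasing radii. Suppose that $B_1,\dots,B_k$ have been selected so far, and let $A_k$ be their union ($A_0:=\emptyset$). The ball $B$ under inspection is selected if
\begin{equation}\label{rule}
 B\cap A_k=\emptyset\und \PP(\Omega_{A_k}\cap\Omega_B)\le\eta\,p(B).
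\end{equation}
Otherwise it is rejected. We obtain pairwise disjoint balls $B_1,\dots,B_l$ such that
\begin{equation}\label{additive}
 p(A_k)\ge(1-\eta)\sum\nolimits_{j\le k}p(B_j),\qquad 0\le k\le l .
\end{equation}
The following estimate, which is proved in Section \ref{proof-key}, shows that enough balls are selected.

\begin{proposition}\label{key}
There is a constant $\kappa=\kappa(d,\theta)\in(0,1)$ such that
$$
 p(A_l)\ge\kappa\eta\,p\bigl({\textstyle\bigcup}\F\bigr).
$$
\end{proposition}

Now let $\B$ be admissible, let $\theta$ be as in Lemma \ref{basic}(3), and let $\kappa:=\kappa(d,\theta)$. We say that $\CC\subset\B$ \emph{covers} an event $Z\in\T$ if almost every path in $Z$ meets, for every $n$, the interior of some ball in $\CC_n$. For example,
\begin{equation}\label{covers}
 \{B\in\B\colon F(B)<c\,p(B)\}\quad\mbox{covers}\quad\{L<c\}.
\end{equation}

\begin{lemma}\label{layer}
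Suppose that $\CC$ covers $Z\in\T$ and $\PP(Z)>0$. Let $0<\eta<1$, $\ve>0$, and $n\in\nat$. Then there is a finite disjoint family $\A\subset\CC_n$ whose union $A$ satisfies
$$
 (1-\eta)\sum_{B\in\A}p(B)\le p(A),\qquad \frac{\kappa\eta}2\,\PP(Z)\le p(A)\le\kappa\eta\,\PP(Z),\qquad \PP(\Omega_A\setminus Z)\le\ve .
$$
\end{lemma}

\begin{proof}
Let $\CC'$ consist of all $B\in\CC$ with $\sup_Bh_Z>1/2$, and let $O_m$ be the union of the interiors of the balls in $\CC'_m$. Balls in $\CC_m$ can only be met after time $T_m$. Almost surely on $Z$ we have $h_Z(X_t)\to1$, by \eqref{tail}. Hence $\CC'$ covers $Z$, and $p(O_m)\ge\PP(Z)$ for all $m$. By Harnack's inequality, $h_Z$ is bounded below by a positive constant on the union of $\CC'$. Almost surely outside $Z$ we have $h_Z(X_t)\to0$, and therefore $\PP(\Omega_{O_m}\setminus Z)\to0$.

Using Lemma \ref{basic}(3), we fix $m\ge n$ such that $\PP(\Omega_{O_m}\setminus Z)\le\ve$ and every $B\in\B_m$ is a $\theta$-ball with $p(B)\le\kappa\eta\PP(Z)/2$. The set $O_m$ is already the union of countably many of the open balls forming it. So there is a finite $\F\subset\CC_m'$ with $p(\bigcup\F)\ge\PP(Z)/2$. We apply the selection to $\F$. By Proposition \ref{key}, there is a first $k$ with $p(A_k)\ge\kappa\eta\PP(Z)/2$. Then $p(A_k)\le p(A_{k-1})+p(B_k)\le\kappa\eta\PP(Z)$. By \eqref{additive}, the family $\{B_1,\dots,B_k\}$ has the required properties.
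\end{proof}

\section{The criterion for arbitrary costs}\label{criterion}

\begin{proposition}\label{layers}
Suppose that $\CC$ covers $Z\in\T$, and let $t\ge0$, $\ve>0$, $n\in\nat$. Then there is a finite disjoint family $\A\subset\CC_n$ whose union $A$ satisfies
$$
 \PP(Z\setminus\Omega_A)\le e^{-t}\,\PP(Z)\und\sum\nolimits_{B\in\A}p(B)\le(t+\ve)\,\PP(Z).
$$
\end{proposition}

\begin{proof}
We may assume that $z:=\PP(Z)>0$. Choose $0<\eta<1/2$ with $t(1-\eta)^{-3}+2\eta\le t+\ve$. For a finite disjoint family $\A\subset\CC_n$ with union $A$, let
$$
 a:=\PP(Z\setminus\Omega_A)/z\und s:=\sum\nolimits_{B\in\A}p(B)/z .
$$
We claim that, if $a\ge e^{-t}$, then $\A$ can be enlarged to a finite disjoint subfamily of $\CC_n$ whose values $a'$, $s'$ satisfy
\begin{equation}\label{step}
 a-a'\ge(1-\eta)^3a\,(s'-s)\und \kappa\eta^2e^{-t}/2\le s'-s\le2\eta .
\end{equation}

Let $f:=\PP(\Omega_A^c\mid\T)$ and $Z':=Z\cap\{f\ge(1-\eta)a\}$. Since $f\le1$ and $\EE(f1_Z)=az$, we have $\PP(Z')\ge\eta az$. Put $\ve':=\kappa\eta^2(1-\eta)a\PP(Z')/4$. By the convergence theorem for reversed martingales, there is $m\ge n$ such that $A\subset V_m$ and
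$$
 \EE\,\bigl|\PP(\Omega_A^c\mid\T_m)-f\bigr|\le\ve' .
$$
We apply Lemma \ref{layer} with $Z'$, $\eta$, $\ve'$, $m$, and add the resulting balls to $\A$. Their union $D$ is disjoint from $A$, and $Z\cap\Omega_D\in\T_m$. Moreover, $2\ve'\le\eta(1-\eta)a\,p(D)$. Hence
\begin{align*}
 z(a-a')=\PP(Z\cap\Omega_D\cap\Omega_A^c)&\ge\EE(f1_{Z'\cap\Omega_D})-\ve'\\
 &\ge(1-\eta)a\,(p(D)-\ve')-\ve'\ \ge\ (1-\eta)^2a\,p(D).
\end{align*}
We also know that $(1-\eta)z(s'-s)\le p(D)\le z(s'-s)$ and $\kappa\eta^2az/2\le p(D)\le\eta z$. This proves \eqref{step}.

We start with the empty family, where $a=1$ and $s=0$, and repeat the enlargement as long as $a\ge e^{-t}$. By \eqref{step}, the inequality $a\le\exp(-(1-\eta)^3s)$ is preserved, and each step increases $s$ by at least a fixed amount. So the process stops. Before the last step we have $s\le t(1-\eta)^{-3}$, and thus finally $s\le t+\ve$.
\end{proof}

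\begin{proof}[Proof of Theorem \ref{main}]
We show that each of (a), (b), (c) is equivalent to
\begin{itemize}
\item[(d)] $\PP(L=0)=1$.
\end{itemize}
Trivially, (a) implies (b).

(b)$\,\Rightarrow\,$(d). By Lemma \ref{basic}(2), the path almost surely meets the interiors of infinitely many $B\in\A$. Let $c>0$. The sum of $p(B)$ over all $B\in\A$ of price at least $c$ is at most $F(\A)/c$. By the Borel--Cantelli lemma, only finitely many of these balls are met. So $L\le c$ almost surely, by Lemma \ref{basic}(1).

(d)$\,\Rightarrow\,$(a). For $k=1,2,\dots$ we apply Proposition \ref{layers} to the sure event, with $t=k$, and to the balls of price less than $2^{-k}\ve/(k+1)$; see \eqref{covers}. We obtain finite disjoint families $\A^k\subset\B_{n_k}$ with
$$
 F(\A^k)<2^{-k}\ve\und p\bigl({\textstyle\bigcup}\A^k\bigr)\ge1-e^{-k}.
$$
Here we take $n_k\ge k$ so large that $V_{n_k}$ contains all balls chosen earlier. By Lemma \ref{basic}(1), $\A:=\bigcup_k\A^k$ is a champagne family, and $F(\A)<\ve$. The event that infinitely many of its bubbles are met belongs to $\T$. It has probability one under $\PP$, and hence under every $\PP^y$.

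(d)$\,\Rightarrow\,$(c). We have $\{L=0\}\subset\Omega_{W_c}$, and $\PP^y(L=0)=1$ for all $y$, since $\{L=0\}\in\T$.

(c)$\,\Rightarrow\,$(d). Fix $n$. By admissibility, the balls $B\in\B$ with $r_B<1$ which meet $\ov V_n$ lie in a compact set $K\subset U$. For $c\le1/n$, every path meeting $W_c\setminus K$ satisfies $L_n<c$. So $L_n=0$ almost surely, by Lemma \ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case we take the terms of the series as the cost and verify (c).

(1) Let $\B$ consist of all balls with $x_B\ne x_0$ and $r_B<\min\{\chi(x_B),\delta(x_B)/2\}$. By \eqref{small}, the price of $\ov B(x,r)$ tends to $a_dh(x)$ as $r\to0$. So $W_c$ contains the complement in $U$ of a compact subset of $U$, and it is unavoidable. For every unavoidable champagne family we have $\sum p(B)=\infty$, by Lemma \ref{basic}(2). Thus the last statement follows from \eqref{upper}.

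(2) The set $W_c$ contains the interiors of all but finitely many $B_k$.

(3) Let $\B$ consist of all balls with $x_B\in Y$ and $r_B<\min\{1,\delta(x_B)/2\}$. Let $y\in\ov Y\cap U$. For every small $r$, some $B\in\B$ of radius $r$ contains $\ov B(y,r/2)$. By \eqref{small}, or trivially if $y=x_0$, its price is at most $C_yh(r)$, with $C_y$ independent of $r$. Hence $\ov Y\cap U\subset W_c$.
\end{proof}

\section{Proof of the key estimate}\label{proof-key}

\begin{lemma}\label{harnack}
There is a constant $C=C(d,\theta)\ge1$ such that the following holds for every $\theta$-ball $B$.
\begin{itemize}
\item[\rm(1)] If a closed ball $B'\subset U$ meets $B$ and $r_{B'}\ge r_B$, then $R_1^{B'}\ge1/C$ on $B$.
\item[\rm(2)] For every superharmonic function $u\ge0$ on $U$,
$$
 R_u^B(x_0)\le C\,p(B)\inf_Bu\und\int u\,d\mu_B\le C\,p(B)\inf_B\frac ug\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $B=\ov B(x,r)$, so that $B(x,r/\theta)\subset U\setminus\{x_0\}$. We put $\alpha:=\min\{1,(1/\theta-1)/4\}$ and $r':=(1+2\alpha)r<r/\theta$. The constants $c_1,c_2,c_3>0$ below depend only on $d$ and $\theta$.

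(1) The ball $B'$ contains a closed ball of radius $\alpha r$ which meets $B$, and which therefore lies in $\ov B(x,r')$. Brownian motion starting in $B$ hits such a ball before leaving $B(x,r/\theta)$ with a probability bounded below in terms of $d$ and $\theta$.

(2) Let $y\in\partial B(x,r')$ and $z\in B$. The minimum principle on an annulus, and Harnack's inequality for $G(y,\cdot)$ on $B(x,r')$, give
$$
 \frac{N(r')-N(r/\theta)}{N(r)-N(r/\theta)}\le G\mu_B(y)\le c_1\|\mu_B\|\,G(y,z).
$$
The left side depends only on $d$ and $\theta$. By the minimum principle for $G(\cdot,z)$ on $B(x,r')$, we obtain
$$
 c_2\|\mu_B\|\,G(y,z)\ge1\qquad\mbox{for all }y,z\in B .
$$
Write $R_u^B=G\nu$. Since $G\nu=u$ on $B$, integration with respect to $\nu$ yields $\|\nu\|\le c_2\|\mu_B\|\inf_Bu$. By Harnack's inequality, $\|\mu_B\|\sup_Bg\le c_3\int g\,d\mu_B=c_3\,p(B)$. Hence
$$
 \|\nu\|\sup\nolimits_Bg\le c_2c_3\,p(B)\inf\nolimits_Bu .
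$$
Both assertions follow, because $R_u^B(x_0)=\int g\,d\nu$ and $\int u\,d\mu_B=\int G\nu\,d\mu_B=\int G\mu_B\,d\nu=\|\nu\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $A:=A_l$, $u:=R_1^A$, and let $\beta$ be the hitting distribution of $A$ under $\PP$, so that $\|\beta\|=u(x_0)=p(A)$. With $\tau:=\eta/(2C)$, we claim that every $B\in\F$ satisfies
\begin{equation}\label{either}
 u\ge\tau\ \mbox{ on }B\qquad\mbox{or}\qquad G\beta\ge\tau g\ \mbox{ on }B .
\end{equation}
If $B$ was selected, or if it violated the first condition in \eqref{rule}, then $u\ge1/C$ on $B$, by Lemma \ref{harnack}(1). Otherwise $\PP(\Omega_A\cap\Omega_B)>\eta\,p(B)$. As in the second moment method (cf.\ \cite{BPP}), we distinguish which of $B$ and $A$ is hit first. The strong Markov property and Lemma \ref{harnack}(2) show that
\begin{align*}
 \eta\,p(B)&<R_u^B(x_0)+\int G\mu_B\,d\beta=R_u^B(x_0)+\int G\beta\,d\mu_B\\
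 &\le C\,p(B)\Bigl(\inf_Bu+\inf_B\frac{G\beta}g\Bigr).
\end{align*}
This proves \eqref{either}.

Let $E_1$ be the union of the balls in $\F$ on which $u\ge\tau$, and let $E_2$ be the union of the others. Then $p(E_1)\le u(x_0)/\tau=p(A)/\tau$ and
$$
 p(E_2)=\int g\,d\mu_{E_2}\le\frac1\tau\int G\beta\,d\mu_{E_2}=\frac1\tau\int G\mu_{E_2}\,d\beta\le\frac{p(A)}\tau\,.
$$
So $p(\bigcup\F)\le4C\,p(A)/\eta$, and we may take $\kappa:=1/(4C)$.
\end{proof}

\section{The minimal cost}\label{minimal}

We first prove a converse to Proposition \ref{layers}. It requires no separation of the bubbles beyond disjointness.

\begin{proposition}\label{lower}
For every $\ve\in(0,1)$, there is $\gamma_0=\gamma_0(d,\ve)>0$ with the following property. Let $h>0$ be harmonic on $U$ with $h(x_0)=1$, and let $A$ be the union of a finite disjoint family $\A$ of balls with $\gamma(B)\le\gamma_0$. Then
$$
 1-R_h^A(x_0)\ge\exp\Bigl(-\sum\nolimits_{B\in\A}R_h^B(x_0)\Bigr)-2\ve .
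$$
\end{proposition}

\begin{proof}
Let $\eta:=1/J$, where $J$ is a large integer depending only on $d$ and $\ve$. In this proof $C$ denotes various constants depending only on $d$. Write $R_h^A=G\nu$ and $v:=h-G\nu$. Then $v$ is subharmonic, $\Delta v=\nu$, $0\le v\le h$, and $v=0$ on $A$. In the first three steps we fix $B=\ov B(x,r)\in\A$ and put $\rho:=\rho(x)$ and $t_j:=\eta^{2j}\rho$. The functions $g$ and $h$ are harmonic on $B(x,\rho)$.

\smallskip
\emph{1. Choice of $\gamma_0$.} If $\gamma_0<1$, then $r<\rho/2$. Let $b(t)$ be the mean of $R_1^B$ over $\partial B(x,t)$. By \eqref{means},
$$
 b(t)=b(\rho/2)+\|\mu_B\|\,(N(t)-N(\rho/2)),\qquad r\le t<\rho .
$$
Since $b\ge0$, letting $t\uparrow\rho$ gives $\|\mu_B\|(N(\rho/2)-N(\rho))\le b(\rho/2)\le\gamma_0$. Hence
$$
 b(t)\le\gamma_0\,\frac{N(t)-N(\rho)}{N(\rho/2)-N(\rho)}\,,\qquad r\le t\le\rho/2 .
$$
The fraction is a decreasing function of $t/\rho$ alone. We choose $\gamma_0=\gamma_0(d,J)$ such that the right side equals $\eta$ for $t=t_{J+1}$. As $b(r)=1$, it follows that
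\begin{equation}\label{gamma}
 r<t_{J+1}\und b(t_j)\le\eta\quad(1\le j\le J).
\end{equation}

\emph{2. A scale at which $v$ is almost constant.} Let $m(t)$ be the mean of $v/h(x)$ over $\partial B(x,t)$. It increases with $t$ and lies in $[0,1]$. So there is $1\le j\le J$ with $m(t_j)-m(t_{j+1})\le\eta$. Let
$$
 a_B:=m(t_j)\und D_B:=B(x,\eta t_j).
$$
Comparison with the Poisson integral on $B(x,t_j)$ gives $v/h(x)\le a_B+C\eta$ on $D_B$. On the other hand, the mean of $v/h(x)$ over $D_B$ is at least $(1-\eta^d)m(t_{j+1})\ge a_B-2\eta$. Therefore
\begin{equation}\label{flat}
 \frac1{|D_B|}\int_{D_B}\Bigl(a_B-\frac{v(y)}{h(x)}\Bigr)^+dy\le C\eta .
\end{equation}

\emph{3. The mass of $\nu$ on $B$.} Since $m(r)=0$, formula \eqref{means} yields
$$
 \nu(B)\,(N(r)-N(t_j))\le a_B\,h(x).
$$
Write $R_h^B=G\lambda$. Applying \eqref{means} to $h-R_h^B$ and using \eqref{gamma}, we get
$$
 \|\lambda\|\,(N(r)-N(t_j))\ge h(x)-b(t_j)\sup\nolimits_Bh\ge(1-C\eta)\,h(x).
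$$
By Harnack's inequality, $g(x)\|\lambda\|\le(1+C\eta)\int g\,d\lambda=(1+C\eta)R_h^B(x_0)$. Thus
\begin{equation}\label{mass}
 g(x)\,\nu(B)\le(1+C\eta)\,a_B\,R_h^B(x_0).
\end{equation}
Let $f_B$ be the convolution of $1_B\nu$ with a standard radial mollifier of radius $\eta t_j/2$. By \eqref{gamma}, it is supported in $D_B$. Moreover,
$$
 \int f_B\,dy=\nu(B),\qquad 0\le f_B\le C\nu(B)/|D_B|,\qquad Gf_B\le G(1_B\nu).
$$
The last inequality is an equality at $x_0$, since $g$ is harmonic on $D_B$.

\smallskip
\emph{4. Taking logarithms.} Let $f:=\sum_{B\in\A}f_B$ and $q:=1+\ve-Gf/h$. Then $q$ is smooth, $\Delta(hq)=f$,
$$
 v/h+\ve\le q\le1+\ve,\und q(x_0)=v(x_0)+\ve .
$$
The function $\Phi:=h\log(q/(1+\ve))$ satisfies
$$
 \Delta\Phi=f/q-h|\nabla q|^2/q^2\le f/q\und\Phi\ge-Gf/\ve .
$$
So $\Phi+G(f/q)$ is superharmonic and majorizes the negative of a potential. Hence it is non-negative. At $x_0$ this gives
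\begin{equation}\label{log}
 \log\frac{1+\ve}{v(x_0)+\ve}\le\sum_{B\in\A}\int\frac{gf_B}q\,dy .
\end{equation}
On $D_B$, by Harnack's inequality for $g$ and $h$,
$$
 \frac gq\le\frac{(1+C\eta)\,g(x_B)}{v/h(x_B)+\ve}\le(1+C\eta)\,g(x_B)\Bigl(\frac1{a_B+\ve}+\frac{(a_B-v/h(x_B))^+}{\ve^2}\Bigr).
$$
Using \eqref{flat}, \eqref{mass}, and $a_B\le1$, we conclude that
$$
 \int\frac{gf_B}q\,dy\le(1+C\eta)\Bigl(1+\frac{C\eta}{\ve^2}\Bigr)R_h^B(x_0)\le(1+\ve)R_h^B(x_0),
$$
provided $J$ is large enough. With $s:=\sum_BR_h^B(x_0)$, inequality \eqref{log} now shows that $v(x_0)+\ve\ge e^{-(1+\ve)s}\ge e^{-s}(1-\ve s)\ge e^{-s}-\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\ve\in(0,1)$, $k\in\nat$, and $c_i:=i/k$.

For the upper bound, fix $n$ and let $Z_i:=\{c_{i-1}\le L<c_i\}$, $1\le i\le k$. By \eqref{covers}, we may apply Proposition \ref{layers} to $Z_i$, the balls of price less than $c_i$, and $t=\log(1/c_i)$. We do so successively, each time in some $\B_m$, $m\ge n$, such that $V_m$ contains the balls chosen before. Together these balls form a finite disjoint family $\A\subset\B_n$ with
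$$
 1-p\bigl({\textstyle\bigcup}\A\bigr)+F(\A)\le\PP(L\ge1)+\sum_{i=1}^k\Bigl(c_i+c_i\log\frac1{c_i}+\ve\Bigr)\PP(Z_i).
$$
Letting $\ve\to0$ and $k\to\infty$, we obtain $M\le\EE\,\Psi(L)$.

For the lower bounds, let instead $Z_i:=\{c_i<L\le c_{i+1}\}$ for $1\le i<k$, and $Z_k:=\{L>1\}$. We omit those $Z_i$ which have probability zero. Since $L_n\uparrow L$,
$$
 \ve_n:=\sum\nolimits_i\PP(Z_i\cap\{L_n<c_i\})\to0 .
$$
Let $\A\subset\B_n$ be finite and disjoint. Let $\A^i$ consist of its balls of price at least $c_i$, let $A^i$ be their union, and let $s_i:=\sum_{B\in\A^i}\PP(\Omega_B\mid Z_i)$. Then
$$
 F(\A)\ge\sum_{B\in\A}\frac{F(B)}{p(B)}\sum_i\PP(Z_i\cap\Omega_B)\ge\sum_ic_is_i\,\PP(Z_i).
$$
Almost every path which meets a ball in $\A\setminus\A^i$ satisfies $L_n<c_i$. Therefore
\begin{equation}\label{split}
 1-p\bigl({\textstyle\bigcup}\A\bigr)+F(\A)\ge\sum\nolimits_i\bigl[1-\PP(\Omega_{A^i}\mid Z_i)+c_is_i\bigr]\,\PP(Z_i)-\ve_n .
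\end{equation}
The term in square brackets is at least $(1-s_i)^++c_is_i\ge c_i$. Letting $n\to\infty$ and then $k\to\infty$, we get $M\ge\EE\min\{1,L\}$.

If $\B$ is microscopic and $n$ is large, then Proposition \ref{lower} applies to $\A^i$ and $h:=h_{Z_i}/\PP(Z_i)$. By \eqref{tail}, the term in square brackets in \eqref{split} is then at least $e^{-s_i}+c_is_i-2\ve\ge\Psi(c_i)-2\ve$. Hence $M\ge\sum_i\Psi(c_i)\PP(Z_i)-2\ve$, and so $M\ge\EE\,\Psi(L)$.
\end{proof}

\begin{remarks}\label{rem}
1. Suppose that $\B$ is microscopic and covers the sure event, and let $s>0$. By Propositions \ref{layers} and \ref{lower}, the infimum of the probability of escape, over finite disjoint families in $\B_n$ with $\sum p(B)\le s$, tends to $e^{-s}$. This limit is the same for all domains.

2. The equality in Theorem \ref{exact} needs an assumption on $\B$. Let $U$ be the unit disc, $x_0=0$, and let $\B$ consist of all discs with $r_B\le\delta(x_B)/2$. For $F=\lambda p$, $\lambda>0$, we have $L=\lambda$. Given $R<1$ close to $1$, take $k:=\lceil8/(1-R)\rceil$ equally spaced points on $\partial B(0,R)$ as centres of discs of radius $R\sin(\pi/k)<(1-R)/2$. These discs form a closed chain. After a slight shrinking they are disjoint, and their union is hit with probability as close to $1$ as we wish. By \eqref{twosided}, $\sum p(B)\le k\log(1/R)/\log2<12$. So $M\le12\lambda$, which is less than $\Psi(\lambda)$ if $\lambda<e^{-11}$.
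\end{remarks}

\section{Weights depending on the distance to the boundary}\label{weights}

Let $U$, $w$, and $\psi$ be as in Theorem \ref{hausdorff}. We write $X_\zeta\in\partial U$ for the limit of the path, whose distribution is $\omega$.

\begin{lemma}\label{liminf}
If $\omega$ is carried by an $\HH^\psi$-null set, then
$$
 \liminf\nolimits_{t\uparrow\zeta}\,w(\delta(X_t))/g(X_t)=0\qquad\mbox{almost surely.}
$$
\end{lemma}

\begin{proof}
Suppose not. Let $D$ be an open ball centred at $x_0$ with $\ov D\subset U$. For some $K>0$, the path stays with positive probability, throughout its lifetime, in the open set
$$
 D\cup\{y\in U\colon g(y)<Kw(\delta(y))\}.
$$
Let $U'$ be the component of this set containing $x_0$, let $\omega'$ be its harmonic measure at $x_0$, and let $\sigma:=1_{\partial U}\omega'$. Then $\sigma\ne0$ and $\sigma\le\omega$. The function
$$
 g'(y):=N(|y-x_0|)-\int N(|y-z|)\,d\omega'(z)
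$$
is non-negative and subharmonic on $\real^d\setminus\{x_0\}$, where $\Delta g'=\omega'$. On $U'$ it is the Green function of $U'$ with pole $x_0$, so that $g'\le g$ there. Outside $U'$ it vanishes except on a polar set.

Let $\xi\in\partial U$ and $0<3t<\dist(D,\partial U)$. Then $g'\le Kw(3t)$ almost everywhere on $B(\xi,3t)$, and hence everywhere on this ball. By \eqref{means},
$$
 \sigma(\ov B(\xi,t))\le\frac{Kw(3t)}{N(t)-N(2t)}\le C(d)K\psi(3t).
$$
A subset of $\partial U$ of diameter $3t$ can be covered by a number of such balls which depends only on $d$. So $\sigma$ is at most a constant multiple of $\HH^\psi$. Since $\sigma\le\omega$, this forces $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
Let $F(B):=w(\delta(x_B))\kap B$.

(1) Let $\B$ consist of all balls with $r_B<\min\{\chi(x_B),\delta(x_B)/2\}$. Applying \eqref{small} to small balls centred at $X_t$, we see that $L_n\le a_d\,w(\delta(X_t))/g(X_t)$ whenever $X_t\notin\ov V_n$. By Lemma \ref{liminf}, $L=0$ almost surely. So statement (a) of Theorem \ref{main} holds.

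(2) Let $c_0>0$ be the infimum in \eqref{cdc}. We first show that there is $c_1>0$ with
\begin{equation}\label{fat}
 p(\ov B(x,\delta(x)/2))\ge c_1\,g(x)\,\delta(x)^{d-2}\qquad\mbox{whenever }|x-x_0|>\delta(x)/2 .
\end{equation}
Write $\delta:=\delta(x)$, and let $S$ be the maximum of $G(\cdot,x)$ on $\partial B(x,\delta/2)$, attained at $y$. Then $G(\cdot,x)\le S$ outside $B(x,\delta/2)$, and $B(y,2\delta(y))\subset B(x,4\delta)$. The strong Markov property at the exit time from $B(x,4\delta)$ gives
$$
 S=G(y,x)\le N(\delta/2)-N(4\delta)+(1-c_0)S .
$$
So $S\le C(d)\delta^{2-d}/c_0$, and \eqref{fat} follows from \eqref{twosided}.

Now let $\A$ be an unavoidable champagne family with $F(\A)<\infty$. Its limiting price vanishes almost surely. Choose $\theta\in[1/2,1)$ such that every $B\in\A$ is contained in $\hat B:=\ov B(x_B,\theta\delta(x_B))$, and give $\hat B$ the cost $\psi(\delta(x_B))$. Note that $\delta(x_B)\to0$ along $\A$. By \eqref{fat} and \eqref{upper}, for all but finitely many $B\in\A$,
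$$
 \frac{\psi(\delta(x_B))}{p(\hat B)}\le\frac{w(\delta(x_B))}{c_1\,g(x_B)}\le\frac{C(d,\theta)}{c_1}\cdot\frac{F(B)}{p(B)}\,.
$$
So the limiting price for the admissible family $\{\hat B\colon B\in\A\}$ vanishes almost surely as well. Hence there is an unavoidable champagne family of balls $\ov B(x_j,\theta\delta_j)$, $\delta_j:=\delta(x_j)$, with $\sum_j\psi(\delta_j)<\infty$.

Let $O_k:=\bigcup_{j\ge k}B(x_j,5\delta_j)$. From any starting point, the path almost surely reaches a point $y\in\ov B(x_j,\theta\delta_j)$ with $j\ge k$, and then $B(y,2\delta(y))\subset O_k$. By \eqref{cdc} and the strong Markov property, the tail event $Z:=\{X_\zeta\in O_k\}$ satisfies $h_Z\ge c_0$ on $U$. By \eqref{tail}, $\PP(Z)=1$. Thus $\omega$ is carried by $\bigcap_kO_k$. This set is $\HH^\psi$-null, since each $B(x_j,5\delta_j)$ can be covered by a bounded number of sets of diameter $\delta_j$.
\end{proof}

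\begin{remarks}
1. If \eqref{cdc} holds and we drop the bound $\chi$, then the bubbles in Theorem \ref{hausdorff}(1) can be chosen with $r_B=\delta(x_B)/2$. This follows from \eqref{fat} and Lemma \ref{liminf}.

2. Part (2) is false without \eqref{cdc}. Remove from the unit ball a locally finite set such that $\delta(x)\le(1-|x|)^2$ in the remaining domain. This changes neither $g$ nor $\omega$. The conclusion of Lemma \ref{liminf} then holds for $w(t)=t$, and hence \eqref{wsum} can be achieved, although $\omega$ is equivalent to surface measure.
\end{remarks}

\end{document}
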